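\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}

\begin{document}

\title[Commuting powers and group actions on $4$-manifolds]
{Commuting powers and finite group actions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S17, 20D60}

\begin{abstract}
Let $X$ be a compact connected orientable smooth $4$-manifold with
$\chi(X)\neq 0$. A theorem of Mundet i Riera says that every finite group of
diffeomorphisms of $X$ contains, with bounded index, an abelian group on two
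generators whose fixed point set has Euler characteristic $\chi(X)$. We give a
short elementary proof. A counting argument, based on commuting powers of group
elements, reduces the problem to groups with a nontrivial abelian normal
subgroup, and for those it is enough to look at one fixed point set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this paper is to give a simple proof of the following result of
Mundet i Riera \cite[Theorem 1.1]{M1}.

\begin{theorem}
\label{thm:main}
For each compact connected orientable smooth $4$-manifold $X$, with or without
boundary, such that $\chi(X)\neq 0$, there is a constant $C$ with the following
property. If a finite group $G$ acts smoothly and effectively on $X$, then
$$[G:A]\leq C\qquad\text{and}\qquad\chi(X^A)=\chi(X)$$
for some abelian subgroup $A\subseteq G$ generated by two elements. When
$\chi(X)<0$, the group $A$ is cyclic.
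\end{theorem}

The model for this statement is Jordan's theorem \cite{J} that finite subgroups
of $\GL(n,\CC)$ have abelian subgroups of index bounded in terms of $n$. Ghys
asked whether finite groups of diffeomorphisms of a compact manifold behave in
the same way. They do not for $T^2\times S^2$ \cite{CPS1}, so the condition on
$\chi(X)$ cannot be dropped.

Two approaches to Theorem \ref{thm:main} are in the literature. The original
one \cite{M1} is elementary. It develops a theory of $C$-rigid abelian
subgroups, determines how their fixed point sets intersect, and computes the
Euler characteristic of the union of all these sets. The other approach produces
an abelian subgroup of bounded index, and a fixed point for it, in every
dimension \cite{M2,M3}. It depends on the classification of finite simple groups
(CFSG), through \cite{MT} or \cite{CPS2}. See \cite{M4} for a survey.

Our proof needs neither the CFSG nor rigid subgroups, and it involves no study
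of the singular set of the action. Their place is taken by a statement on
abstract groups, which we prove from scratch. Call a finite group {\it local} if
it has a nontrivial abelian normal subgroup. For a finite group $G$, let $j(G)$
be the least index of an abelian subgroup of $G$ generated by two elements.

\begin{theorem}
\label{thm:local}
For each positive integer $K$ there is a number $K'$ such that, if $G$ is a
finite group and $j(H)\leq K$ for all local subgroups $H\subseteq G$, then
$j(G)\leq K'$.
\end{theorem}

If the CFSG is granted, this follows from a theorem of Mundet i Riera and Turull
\cite[Corollary 1.1]{MT}. Our contribution is a direct proof. Its key
observation is that, for $m=K!$, the relation ``$g^{m^2}$ commutes with
$h^{m^2}$'' is transitive on the elements of $G$ whose order does not divide
$m^4$.

Several of the surrounding ideas are borrowed. Sorting the elements of a group
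by means of their centralizers, and arriving at an equation in unit fractions,
is the method of Jordan's own proof, as explained by Breuillard \cite{Bre}.
Partitions coming from transitive commutation are familiar from the theory of
groups with abelian centralizers (see e.g.\ \cite{Su}). Our Lemma
\ref{lemma:count} is an algebraic counterpart of \cite[Lemmas 4.6 and 4.7]{M1},
and the arithmetic in Subsection \ref{ss:fractions} is that of \cite[\S 4]{Bre}
and \cite[Lemma 3.2]{M1}. From \cite{M1} we also take the reduction to
cohomologically trivial actions and the use of a fixed component with nonzero
Euler characteristic. Lemma \ref{lemma:abelian} is a variant of
\cite[Lemma 6.5]{M1}. No result of \cite{M1} is assumed.

\subsection{Conventions, notation, and contents}
Groups denoted $A$, $B$, $G$, $H$ are finite. Manifolds and actions are smooth.
A manifold may have boundary, and its components may have different dimensions.
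We write $G_y$ for the stabilizer of $y$, and $Y^g$, $Y^H$ for fixed point sets.
Generators of a group are allowed to be trivial or repeated. Following
\cite{M1}, we call a quantity {\it $X$-bounded} if it has an upper bound
depending on $X$ alone.

Section \ref{s:prelim} lists the classical facts that we need. Theorem
\ref{thm:local} is proved in Section \ref{s:local}, which is independent of the
other sections. Theorem \ref{thm:main} is deduced in Section \ref{s:main}, with
the help of a lemma on surfaces proved in Section \ref{s:surfaces}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Linearizing group actions}
\label{ss:linear}
Near a fixed point $y$, an action of $H$ on a manifold $Y$ is equivalent to its
derivative on $T_yY$, or on an invariant half-space if $y\in\partial Y$
\cite[Chap.~VI, \S 2]{Br}. So $Y^H$ is a submanifold with tangent spaces
$(T_yY)^H$, and if $Y$ is connected then an element of $H$ acting trivially on
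$T_yY$ acts trivially on $Y$.

Suppose that $G$ acts effectively on a connected oriented $4$-manifold $X$ and
preserves the orientation. Then each stabilizer $G_x$ embeds in $\SO(4)$. A
nontrivial element of $\SO(4)$ has a fixed subspace of dimension $0$ or $2$, and
the pointwise stabilizer of a plane in $\SO(4)$ is a circle. Hence, for
$1\neq g\in H\subseteq G$:
\begin{itemize}
\item[(L1)] the components of $X^g$ have dimension $0$ or $2$, and those of
$X^H$ have dimension at most $2$;
\item[(L2)] if $X^H$ has a $2$-dimensional component, then it is also a
component of $X^g$, and $H$ is cyclic.
\end{itemize}

\subsection{Finite group actions and cohomology}
Put $b(Y)=\dim H^*(Y;\QQ)$.

\begin{lemma}
\label{lemma:classical}
Let $G$ act on a compact manifold $Y$, and let $p$ be a prime.
\begin{enumerate}
\item {\rm (Minkowski)} The kernel of the action of $G$ on $H^*(Y;\QQ)$ has
index bounded in terms of $b(Y)$.
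\item {\rm (Lefschetz)} If $g\in G$ acts trivially on $H^*(Y;\QQ)$, then
$\chi(Y^g)=\chi(Y)$.
\item {\rm (Smith)} If $G$ is a $p$-group, then $b(Y^G)\leq\dim H^*(Y;\FF_p)$.
\item If $G$ is a $p$-group, then $\chi(Y^G)\equiv\chi(Y)\pmod p$. If moreover
$Y\neq\emptyset$, then $[G:G_y]$ divides $\chi(Y)$ for some $y\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Minkowski's bound on the orders of finite subgroups of
$\GL(n,\QQ)$ \cite[\S 1]{Se}. For (2), see \cite[Chap.~III, 6.17]{D}. The
inequality $\dim H^*(Y^G;\FF_p)\leq\dim H^*(Y;\FF_p)$ holds for $|G|=p$ by
\cite[Theorem III.4.3]{Bo}, hence for all $p$-groups by induction, and it
implies (3).

For (4), take an equivariant triangulation \cite{I}, subdivided so that every
simplex is fixed pointwise by its stabilizer, and compute $\chi(Y)$ by counting
simplices orbit by orbit. The sizes of the orbits are powers of $p$. Those
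outside $Y^G$ are multiples of $p$, and the smallest size divides all the
others.
\end{proof}

\subsection{Finite groups of rotations}

\begin{lemma}
\label{lemma:rotations}
Every finite subgroup of $\OO(3)$ has an orbit of at most $12$ points in $S^2$.
Every finite subgroup $H\subset\SO(4)$ satisfies $j(H)\leq 144$.
\end{lemma}
\begin{proof}
A finite subgroup of $\SO(3)$ is cyclic, dihedral, or the rotation group of a
regular tetrahedron, octahedron or icosahedron. So it permutes a nonempty set of
at most six lines through the origin: the main axis, or the lines through the
vertices. This remains true in $\OO(3)=\SO(3)\times\{\pm1\}$, which gives the
first claim. The double covering $\SO(4)\to\SO(3)\times\SO(3)$ makes $\SO(4)$
act on $S^2\times S^2$, with $2$-dimensional tori as stabilizers. By the first
claim $H$ has an orbit of at most $12^2$ points there, and a finite subgroup of
a $2$-torus is abelian and generated by two elements.
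\end{proof}

\section{Commuting powers: proof of Theorem \ref{thm:local}}
\label{s:local}

Let $G$ and $K$ be as in Theorem \ref{thm:local}, and put $m=K!$ and $M=m^9$.

\subsection{An equivalence relation}
A subgroup of index at most $K$ in a group $H$ contains the $m$-th power of
every element of $H$. So $x^m$ and $y^m$ commute whenever $x$ and $y$ lie in a
common local subgroup of $G$. The centralizer of an element $z\neq1$ is local,
because $\la z\ra$ is normal in it. Therefore:
\begin{itemize}
\item[$(*)$] if $x,y\in G$ both commute with some $z\in G\setminus\{1\}$, then
$x^m$ and $y^m$ commute.
\end{itemize}
Call $g\in G$ {\it large} if $g^{m^4}\neq 1$. For large elements $g$ and $h$,
write $g\sim h$ if $g^{m^2}$ and $h^{m^2}$ commute.

\begin{lemma}
\label{lemma:transitive}
The relation $\sim$ is an equivalence relation on the large elements.
\end{lemma}
\begin{proof}
Only transitivity needs proof. Let $g\sim h\sim k$. We apply $(*)$ three times,
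the conclusion of each line providing the hypothesis of the next:
$$
\begin{array}{ccc|l}
x & y & z & \text{conclusion}\\ \hline
\rule{0pt}{3ex}
g^{m^2} & k^{m^2} & h^{m^2} & g^{m^3}\text{ commutes with }k^{m^3}\\
g & k^{m^3} & g^{m^3} & g^{m}\text{ commutes with }k^{m^4}\\
g^{m} & k & k^{m^4} & g^{m^2}\text{ commutes with }k^{m}.
\end{array}
$$
In each line $z\neq 1$, since $g$, $h$ and $k$ are large. The last conclusion
gives $g\sim k$.
\end{proof}

Let $\Omega$ be the set of equivalence classes, which may be empty. The group
$G$ acts on $\Omega$ by conjugation.

\begin{lemma}
\label{lemma:stabilizer}
For each $\omega\in\Omega$ the stabilizer $G_\omega$ is local, and $\omega$ is
the set of large elements of $G_\omega$.
\end{lemma}
\begin{proof}
The elements $g^{m^2}$ with $g\in\omega$ generate a nontrivial abelian group
$T$, normalized by $G_\omega$. Conjugation by $g\in\omega$ fixes $g$, and hence
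its class, so $\omega\subseteq G_\omega$. Thus $T\subseteq G_\omega$, and
$G_\omega$ is local. It follows that the $m$-th powers of the elements of
$G_\omega$ commute, so all large elements of $G_\omega$ are equivalent.
\end{proof}

\subsection{Counting the classes}

\begin{lemma}
\label{lemma:count}
There are at most $2M$ orbits of $G$ in $\Omega$, and $|G|$ divides
$M(|\Omega|-1)$.
\end{lemma}
\begin{proof}
If $B\subseteq G$ is abelian and generated by two elements, then the elements of
$B$ which are not large form a subgroup $B_0$, whose order divides $m^8$.

Let $\omega\in\Omega$. By Lemma \ref{lemma:stabilizer}, $G_\omega$ contains such
a group $B$ with index at most $K$, and $B\setminus B_0\subseteq\omega$. Hence
$$|G_\omega|\leq K(m^8+|\omega|)\leq 2M|\omega|.$$
So the classes in the orbit of $\omega$ cover
$[G:G_\omega]\,|\omega|\geq|G|/(2M)$ elements of $G$. Distinct classes are
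disjoint, and the first claim follows.

For the second claim it suffices to show that $|P|$ divides $M(|\Omega|-1)$ for
each nontrivial Sylow subgroup $P$ of $G$. As $P$ has nontrivial center, it is
local, so it contains a group $B$ as above with index at most $K$. Then
$[P:B]\,|B_0|$ divides $M$, and it remains to see that $[B:B_0]$ divides
$|\Omega|-1$. This is clear if $B=B_0$. Otherwise the large elements of $B$,
since they commute, lie in a single class $\omega$, which $B$ fixes. For every
other class $\omega'$, Lemma \ref{lemma:stabilizer} gives
$B\cap G_{\omega'}\subseteq B_0$. So the size of each $B$-orbit in
$\Omega\setminus\{\omega\}$ is a multiple of $[B:B_0]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
\label{ss:fractions}
If $G$ is local then $j(G)\leq K$ by hypothesis. Suppose that it is not. We
bound $|G|$, and hence $j(G)$, in terms of $K$.

Choose one class in each $G$-orbit in $\Omega$, let $n_1\leq\dots\leq n_r$ be
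the orders of their stabilizers, and set $n_{r+1}=|G|$. The stabilizers are
local and $G$ is not, so $n_i<n_{r+1}$ for $i\leq r$. Consequently the numbers
$$s_i=\sum_{l=i}^{r}\frac1{n_l}-\frac1{n_{r+1}}\qquad(1\leq i\leq r+1)$$
satisfy $0<|s_i|\leq(r+1)/n_i$. Since $s_1=(|\Omega|-1)/|G|$, Lemma
\ref{lemma:count} says that $r\leq 2M$ and $Ms_1\in\ZZ$. It follows that
$Mn_1\cdots n_{i-1}s_i$ is a nonzero integer for each $i$. Hence
$$n_i\leq c\,n_1\cdots n_{i-1},\qquad\text{where } c=M(2M+1).$$
By induction $n_i\leq c^{2^{i-1}}$, and so $|G|=n_{r+1}\leq c^{2^{2M}}$. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

Let $X$ and $G$ be as in Theorem \ref{thm:main}, and write $\chi=\chi(X)$. By
Lemma \ref{lemma:classical}(1), after passing to a subgroup of $X$-bounded index
we can assume that $G$ preserves the orientation and acts trivially on
$H^*(X;\QQ)$. Let $\beta$ be the number of simplices in a triangulation of $X$
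chosen independently of $G$. Then $|\chi|\leq\beta$, and parts (2) and (3) of
Lemma \ref{lemma:classical} give
\begin{equation}
\label{eq:fixed}
\chi(X^g)=\chi\qquad\text{and}\qquad b(X^P)\leq\beta
\end{equation}
for every $g\in G$ and every subgroup $P\subseteq G$ of prime power order.

\subsection{Local subgroups}
We verify the hypothesis of Theorem \ref{thm:local} by finding a small orbit for
each local subgroup.

\begin{lemma}
\label{lemma:local}
If $H\subseteq G$ is local, then $j(H)$ is $X$-bounded.
\end{lemma}
\begin{proof}
Take a nontrivial abelian normal subgroup of $H$ and a prime $p$ dividing its
order. Its elements of order $1$ or $p$ form a nontrivial normal subgroup $V$ of
$H$. We claim that $V$ has a nontrivial subgroup $W$ such that $\chi(X^W)\neq0$
and the normalizer $N$ of $W$ in $H$ has $X$-bounded index.

If $p$ does not divide $\chi$, then $W=V$ will do, by Lemma
\ref{lemma:classical}(4). Suppose that $p$ divides $\chi$. By the same lemma
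$[V:V_y]\leq|\chi|$ for some $y\in X$. The group $V_y$ embeds in $\SO(4)$, and
diagonalizing it over $\CC$ shows that $|V_y|\leq p^4$. Thus $|V|\leq|\chi|^5$.
Any subgroup $W\subseteq V$ of order $p$ then has at most $|\chi|^5$ conjugates
in $H$, and $\chi(X^W)=\chi$ by (\ref{eq:fixed}). This proves the claim.

The group $N$ acts on $X^W$, and $b(X^W)\leq\beta$. By Lemma
\ref{lemma:classical}(1), a subgroup $N_0\subseteq N$ of $X$-bounded index acts
trivially on $H^*(X^W;\QQ)$, and in particular preserves each component of
$X^W$. Some component $F$ has $\chi(F)\neq0$, and $\dim F\leq2$ by (L1). By
Lemma \ref{lemma:surface} below, some $x\in F$ has an $N_0$-orbit of at most
$12$ points. So $[H:H_x]$ is $X$-bounded. Finally $H_x$ embeds in $\SO(4)$, and
Lemma \ref{lemma:rotations} gives $j(H)\leq144\,[H:H_x]$.
\end{proof}

\subsection{Abelian subgroups}

\begin{lemma}
\label{lemma:abelian}
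Every abelian subgroup $B=\la u,v\ra$ of $G$ has a subgroup $A$ of $X$-bounded
index, generated by two elements, such that $\chi(X^A)=\chi$.
\end{lemma}
\begin{proof}
If $B$ is trivial take $A=B$. Otherwise we may assume that $u\neq1$. Let $z$ be
a power of $u$ of prime order, and let $\Sigma$ be the union of the
$2$-dimensional components of $X^u$. By (L2) these are components of $X^z$, so
$b(\Sigma)\leq\beta$ by (\ref{eq:fixed}). By (L1) and (\ref{eq:fixed}), the rest
of $X^u$ consists of $\chi-\chi(\Sigma)\leq2\beta$ points. Hence
$b(X^u)\leq3\beta$.

Now $v$ acts on $X^u$, and by Lemma \ref{lemma:classical}(1) the induced
automorphism of $H^*(X^u;\QQ)$ has $X$-bounded order $k$. Put $A=\la u,v^k\ra$.
Then $[B:A]\leq k$, and $X^A$ is the fixed point set of $v^k$ on $X^u$. Lemma
\ref{lemma:classical}(2) gives $\chi(X^A)=\chi(X^u)=\chi$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lemma:local} and Theorem \ref{thm:local}, $G$ has an abelian
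subgroup $B$ of $X$-bounded index generated by two elements. Let $A\subseteq B$
be given by Lemma \ref{lemma:abelian}. It is abelian and generated by two
elements, $[G:A]$ is $X$-bounded, and $\chi(X^A)=\chi$.

Suppose that $\chi<0$ and $A\neq\{1\}$. Compact manifolds of dimension at most
$1$ have nonnegative Euler characteristic, so by (L1) some component of $X^A$ is
$2$-dimensional. Then $A$ is cyclic by (L2). \qed

\section{Finite groups acting on surfaces}
\label{s:surfaces}

It remains to supply the small orbit used in Lemma \ref{lemma:local}.

\begin{lemma}
\label{lemma:surface}
Let $F$ be a compact connected manifold with $\dim F\leq2$ and $\chi(F)\neq0$.
Any action of a finite group $H$ on $F$ which is trivial on $H^*(F;\QQ)$ has an
orbit of at most $12$ points.
\end{lemma}
\begin{proof}
Suppose that $\chi(F)<0$. For each $h\in H$, Lemma \ref{lemma:classical}(2)
gives $\chi(F^h)<0$, so $F^h$ has a $2$-dimensional component. By Subsection
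\ref{ss:linear}, $h$ acts trivially on $F$.

If $\chi(F)>0$, then $F$ is a point, an interval, $S^2$, a disc or $\RR P^2$.
The first case is trivial, and in the second we take the orbit of an endpoint.
In the other three there is an action of $H$ on $S^2$ with an equivariant map
$S^2\to F$, because $S^2$ is the double of the disc (smoothed by an equivariant
collar) and the orientation cover of $\RR P^2$. Uniformizing an invariant
metric, we may assume that $H$ acts on $S^2$ by conformal maps of the round
metric. A finite group of such maps is conjugate into $\OO(3)$, so by Lemma
\ref{lemma:rotations} there is an orbit of at most $12$ points in $S^2$. Its
image in $F$ is the required orbit.
\end{proof}

\end{document}
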